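\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{indentfirst}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rN}{\mathbb{R}^N}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{\bf\Large A short proof of radial symmetry for fully nonlinear\\ cooperative elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We give a short proof of the theorem of Moreira dos Santos and Nornberg that positive solutions of the cooperative system
$$
F_i(x,Du_i,D^2u_i)+f_i(x,u_1,\ldots,u_n,Du_i)=0,\quad 1\le i\le n,
$$
with zero boundary values in a ball, are radial and strictly decreasing. The hypotheses are unchanged, so the $f_i$ need not be Lipschitz and may have either sign at zero. The argument uses moving planes, but it needs no starting step, no preliminary monotonicity near the boundary, and no distinction of cases according to the sign of $f_i$. The only results quoted are the linear strong maximum principle and Hopf lemma.

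\smallskip
\noindent{\bf Keywords.} Radial symmetry; Cooperative system; Non-Lipschitz nonlinearity; Moving planes.

\smallskip
\noindent{\bf MSC2020.} 35J47, 35J60, 35B06, 35B50.\par}

\section{Introduction and main result}\label{intro}

This note concerns the radial symmetry of solutions $\bu=(u_1,\ldots,u_n)$ of the Dirichlet problem
\begin{equation}\label{P}\tag{P}
\left\{
\begin{array}{rclcl}
F_i(x,Du_i,D^2u_i)+f_i(x,\bu,Du_i)&=&0&\mbox{in}&B\\
u_i&>&0&\mbox{in}&B\\
u_i&=&0&\mbox{on}&\partial B,\quad 1\le i\le n,
\end{array}
\right.
\end{equation}
where $B=\{x\in\rN:|x|<R\}$ and $N,n\ge1$.

For the equation $\Delta u+f(u)=0$, symmetry was proved by Gidas, Ni and Nirenberg \cite{GNN} with the moving planes of Alexandrov and Serrin \cite{Serrin}. Their theorem allows $f$ to be a Lipschitz function plus a nondecreasing one. Troy \cite{Troy} carried the method over to differentiable cooperative systems. Berestycki and Nirenberg \cite{BN} later replaced the analysis at the boundary by the maximum principle in small domains. Their argument needs a Lipschitz bound on $f$, and so it does not cover the nondecreasing part. Other approaches to non-Lipschitz scalar equations in divergence form can be found in \cite{DF,Serra}.

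For the system \eqref{P} with non-Lipschitz $f_i$, the result is due to Moreira dos Santos and Nornberg \cite{MN}, who returned to the boundary analysis of \cite{GNN,Troy}. Our purpose is to show that most of that analysis can be omitted.

We recall the hypotheses of \cite{MN}, which are imposed for every $i$. Write $\mathcal F_i(x,\bu,p,X)=F_i(x,p,X)+f_i(x,\bu,p)$. Below, $x\in B$, $\bu\in\real^n$, $p,q\in\rN$, the matrices $X,Y$ are symmetric, and $\mathcal M_i^\pm$ are the Pucci operators defined in Section~\ref{prelim}.
\begin{itemize}
\item[$(H_0)$] $\mathcal F_i(x,\bu,Qp,Q^tXQ)=\mathcal F_i(x,\bu,p,X)$ whenever $Q$ is orthogonal.
\item[$(H_1)$] $F_i(\cdot,0,0)\equiv0$ and, for some $\gamma\ge0$,
$$\mathcal M_i^-(X-Y)-\gamma|p-q|\le F_i(x,p,X)-F_i(x,q,Y)\le\mathcal M_i^+(X-Y)+\gamma|p-q|.$$
\item[$(H_2)$] For each $\sigma>0$ there is $\mu_\sigma\ge0$ with $|f_i(x,\bu,p)-f_i(x,\bu,q)|\le\mu_\sigma|p-q|$ if $|\bu|,|p|,|q|\le\sigma$.
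\item[$(H_3)$] $F_i$ and $f_i$ depend on $x$ only through $r=|x|$, and $\mathcal F_i$ is nonincreasing in $r$.
\item[$(H_4)$] $f_i=f_{i,1}+f_{i,2}$, with $f_{i,2}$ nondecreasing in $u_i$, and $f_{i,1}$ Lipschitz in $u_i$, uniformly for $x\in B$ and $(\bu,p)$ in bounded sets.
\item[$(H_5)$] $f_i$ is nondecreasing in $u_j$ for each $j\ne i$.
\end{itemize}
These six conditions together are called $(H)$. The statement to be proved is \cite[Theorem 1.1]{MN}.

\begin{teo}\label{main}
Assume $(H)$, and let $\bu\in C^2(\overline B;\real^n)$ solve \eqref{P}. Then every component $u_i$ is radial, and $\partial_ru_i<0$ for $0<r<R$.
\end{teo}

A typical example is the Lane-Emden system $\Delta u+v^q=\Delta v+u^p=0$ with any $p,q>0$, where the Laplacians may also be replaced by Pucci operators.

The longest part of the proof in \cite{MN} is Step 1 of their Proposition 3.1, which shows that the $u_i$ are strictly monotone near the boundary. It is used to start the planes and again to keep them moving, and it has two cases. If $f_i(\cdot,0,0)\ge0$, the Hopf lemma applies. Otherwise one differentiates along curves in $\partial B$ to find the Hessian at a critical boundary point, and evaluates the equation there to get the sign of its normal eigenvalue. The same two cases occur in \cite[Lemma 2.1]{GNN} and in the textbook proof \cite[Section 9.5.2]{Evans}.

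We keep the reflections, the standard lemma on caps (Lemma~\ref{cap}, reproved below), and the idea of \cite{GNN} of looking at second derivatives along a segment that ends on $\partial B$. The rest is replaced by two observations.
\begin{itemize}
\item If the reflection inequality ever fails, then maximizing along segments produces a boundary point where some $u_i$ has zero gradient and zero Hessian. This single argument handles the first position of the plane, the flat face of the cap, and its edge.
\item No such point exists. Subtracting the equation at points that approach it shows that $u_i$ is a supersolution in all of $B$, against the Hopf lemma.
\end{itemize}
In particular, the value $f_i(x,0,0)$ never appears and the equation is never evaluated on $\partial B$. Hence no continuity of $\mathcal F_i$ in $(x,\bu)$ is needed. The separate theorems of \cite{MN} on overdetermined problems and viscosity solutions, which have additional hypotheses, are not considered here.

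Section~\ref{prelim} condenses the hypotheses into one inequality and fixes the notation. Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{disc}, which the proof does not use, contains an example and two extensions.

\section{Preliminaries and notation}\label{prelim}

Given $0<\alpha_i\le\beta_i$, the quantities $\mathcal M_i^+(X)$ and $\mathcal M_i^-(X)$ are the maximum and the minimum of $\mathrm{tr}(AX)$ over symmetric matrices with $\alpha_iI\le A\le\beta_iI$. Let $\mathcal M^-$ be the minimal operator with constants $\min_i\alpha_i$ and $\max_i\beta_i$, so that $\mathcal M^-\le\mathcal M_i^-$ for all $i$. Inequalities between vectors of $\real^n$ are meant componentwise.

Fix a solution $\bu$ as in Theorem~\ref{main}, and a bound $\sigma$ for $|\bu|$ and all $|Du_i|$. Put $b=\gamma+\mu_\sigma$, and let $c\ge 0$ be a Lipschitz constant in $(H_4)$, valid for $|\bu|,|p|\le\sigma$ and all $i$. Then
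\begin{equation}\label{key}
\mathcal F_i(x,\bs,p,X)-\mathcal F_i(y,\bt,q,Y)\ \ge\ \mathcal M^-(X-Y)-b|p-q|-c(s_i-t_i)
\end{equation}
whenever $|x|\le|y|<R$, $\bs\ge\bt\ge0$ and $|\bs|,|p|,|q|\le\sigma$. Indeed, by $(H_3)$ it suffices to take $y=x$. Lowering the coordinates of $\bs$ one at a time with $(H_4)$ and $(H_5)$, and then using $(H_2)$, we get
$$
f_i(x,\bs,p)\ \ge\ f_i(x,\bt,p)-c(s_i-t_i)\ \ge\ f_i(x,\bt,q)-\mu_\sigma|p-q|-c(s_i-t_i).
$$
Adding the lower bound in $(H_1)$ gives \eqref{key}. Accordingly, we set
$$
\mathcal L[w]=\mathcal M^-(D^2w)-b|Dw|-cw .
$$

\begin{lem}[Hopf]\label{hopf}
Let $G$ be a bounded domain, and let $w\in C^2(G)\cap C^1(\overline G)$ satisfy $w\ge0$, $w\not\equiv0$ and $\mathcal L[w]\le0$ in $G$. Then $w>0$ in $G$. If $w$ vanishes at a point $z\in\partial G$ near which $\partial G$ is $C^2$, then its interior normal derivative at $z$ is positive.
\end{lem}

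This is the classical linear result \cite[Lemma 3.4 and Theorem 3.5]{GT}. In fact, choosing at each point a matrix $A(x)$ that attains the minimum in $\mathcal M^-$, we can write $\mathcal L[w]=\mathrm{tr}(A(x)D^2w)+a(x)\cdot Dw-cw$ with $|a|\le b$. This operator is uniformly elliptic with bounded coefficients, and no continuity of the coefficients is required.

Finally, fix a unit vector $e$. For $0<\lambda<R$, define
$$
\Sigma_\lambda=\{x\in B:x\cdot e>\lambda\},\qquad x^\lambda=x-2(x\cdot e-\lambda)e,\qquad \bu^\lambda(x)=\bu(x^\lambda).
$$
Since $|x|^2-|x^\lambda|^2=4\lambda(x\cdot e-\lambda)$, we have
\begin{equation}\label{closer}
|x^\lambda|<|x|\quad\mbox{if } x\cdot e>\lambda .
\end{equation}
We call $\lambda\in(0,R)$ \emph{good} if $\bu^\lambda\ge\bu$ in $\Sigma_\lambda$, and \emph{bad} otherwise.

\section{Proof of the main theorem}\label{proof}

The equation enters only through two applications of \eqref{key}. The first compares a point with its reflection and is classical; see \cite{GNN,Troy} and \cite[Lemma 3.3]{MN}.

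\begin{lem}\label{cap}
If $\lambda$ is good, then for every $i$
$$
u_i^\lambda>u_i\ \mbox{ on }\ \overline B\cap\{x\cdot e>\lambda\},\qquad \partial_eu_i<0\ \mbox{ on }\ B\cap\{x\cdot e=\lambda\}.
$$
\end{lem}

\begin{proof}
Let $x\in\Sigma_\lambda$. By $(H_0)$ with $Q=I-2e\otimes e$, the equation at $x^\lambda$ reads
$$\mathcal F_i\big(x^\lambda,\bu^\lambda(x),Du_i^\lambda(x),D^2u_i^\lambda(x)\big)=0.$$
Subtract the equation at $x$. By \eqref{key} and \eqref{closer}, the nonnegative function $w=u_i^\lambda-u_i$ satisfies $\mathcal L[w]\le0$ in $\Sigma_\lambda$. On $\partial B\cap\{x\cdot e>\lambda\}$ we have $w=u_i^\lambda>0$, again by \eqref{closer}. So Lemma~\ref{hopf} gives $w>0$ in $\Sigma_\lambda$, and $0<\partial_ew=-2\partial_eu_i$ on $B\cap\{x\cdot e=\lambda\}$.
\end{proof}

The second compares a point with points close to the boundary.

\begin{lem}\label{flat}
No component satisfies both $Du_i(\xi)=0$ and $D^2u_i(\xi)=0$ at a point $\xi\in\partial B$.
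\end{lem}

\begin{proof}
Suppose that $u_i$ does, and fix $x\in B$. All components of $\bu$ are positive at $x$ and vanish at $\xi$. Thus every $y\in B$ close enough to $\xi$ satisfies $\bu(x)\ge\bu(y)$, as well as $|x|\le|y|$. The equations at $x$ and $y$, together with \eqref{key}, give
$$
\mathcal M^-\big(D^2u_i(x)-D^2u_i(y)\big)-b\,|Du_i(x)-Du_i(y)|-c\,\big(u_i(x)-u_i(y)\big)\le0 .
$$
Letting $y\to\xi$, we obtain $\mathcal L[u_i](x)\le0$. As $x\in B$ was arbitrary, Lemma~\ref{hopf} yields $Du_i(\xi)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that bad values exist, and let $\Lambda\in(0,R]$ be their supremum; the value $\Lambda=R$ is allowed. Every $\lambda\in[\Lambda,R)$ is good, by continuity in the case $\lambda=\Lambda$. Since there are finitely many components, we can find one of them, $u=u_i$, bad values $\lambda_k\to\Lambda$, and points $x_k\in\Sigma_{\lambda_k}$ converging to some $z\in\overline B$, such that
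$$
u(x_k)>u(y_k),\quad\mbox{where } y_k=x_k^{\lambda_k}\in B .
$$
If $z\cdot e>\Lambda$, then $\Lambda<R$ and $u(z)\ge u(z^\Lambda)$, against Lemma~\ref{cap}. Hence $z\cdot e=\Lambda$, and so $y_k\to z$.

Consider the segment that runs from $y_k$ in the direction $e$ until it meets $\partial B$. It contains $x_k$, where $u$ is larger than at both endpoints. So the maximum of $u$ on this segment is attained at an interior point $\xi_k$, at which $\partial_eu=0$ and $\partial_e^2u\le0$. As $\xi_k\cdot e\ge y_k\cdot e$, a limit point $\xi\in\overline B$ of $(\xi_k)$ satisfies
\begin{equation}\label{xi}
\xi\cdot e\ge\Lambda>0,\qquad\partial_eu(\xi)=0,\qquad\partial_e^2u(\xi)\le0 .
\end{equation}
If $\xi\in B$, this contradicts Lemma~\ref{cap} with $\lambda=\xi\cdot e$. Thus $\xi\in\partial B$.

Since $\xi\cdot e>0$, the vector $e$ and the tangent space $\xi^\perp$ span $\rN$. The boundary condition and \eqref{xi} therefore give $Du(\xi)=0$. With $X=D^2u(\xi)$, Taylor's formula becomes
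$$
u(\xi+h)=\tfrac12\,Xh\cdot h+o(|h|^2)\quad\mbox{for }\xi+h\in\overline B .
$$
Because $u>0$ in $B$, the form $Xh\cdot h$ is nonnegative on the half-space $h\cdot\xi<0$, and hence on $\rN$. It vanishes on $\xi^\perp$ because $u=0$ on $\partial B$, and at $e$ by \eqref{xi}. A nonnegative quadratic form that vanishes on a spanning set is zero, since $Xh\cdot h=|X^{1/2}h|^2$. So $X=0$, which contradicts Lemma~\ref{flat}.

Consequently every $\lambda\in(0,R)$ is good, for every direction $e$. Given distinct $x,y\in B$ with $|x|=|y|$, take $e=(x-y)/|x-y|$. Then $x\in\Sigma_\lambda$ for small $\lambda>0$, and $x^\lambda\to y$ as $\lambda\to0$. Hence $\bu(y)\ge\bu(x)$, and exchanging $x$ and $y$ shows that $\bu$ is radial. For $0<|x|<R$, Lemma~\ref{cap} with $e=x/|x|$ and $\lambda=|x|$ gives $\partial_ru_i(x)<0$.
\end{proof}

\section{Discussion and further remarks}\label{disc}

Lemma~\ref{flat} cannot be improved to $Du_i\ne0$ on $\partial B$. In the unit ball, $u=(1-|x|^2)^2$ solves
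$$
\Delta u+f(u)=0,\qquad f(s)=(4N+8)\sqrt{s^+}-8,
$$
and its gradient vanishes on the whole sphere. Here $f$ is nondecreasing, so $(H)$ holds, although $f$ is not Lipschitz and $f(0)<0$. If we redefine $f$ to be $-9$ on $(-\infty,0]$, then $(H)$ and \eqref{P} remain true, but the equation fails on $\partial B$. This is the reason for using only interior points $y$ in Lemma~\ref{flat}.

\smallskip

Conditions $(H_1)$--$(H_5)$ were used only to derive \eqref{key}. Theorem~\ref{main} thus holds for any operators $\mathcal F_i$ that satisfy $(H_0)$ and \eqref{key}, whether or not they split as $F_i+f_i$.

\smallskip

Lastly, when the $\mathcal F_i$ do not depend on $x$, the argument is not tied to the ball. Let $\Omega$ be a bounded convex $C^2$ domain, symmetric about $\{x\cdot e=0\}$, such that $e$ points strictly outward at every boundary point with $x\cdot e>0$. An ellipsoid with an axis along $e$ is an example; compare \cite[Proposition 3.1]{MN}. Now \eqref{key} holds with no restriction on $x$ and $y$, and $x^\lambda\in\Omega$ whenever $x\in\overline\Omega$ and $x\cdot e>\lambda>0$. Take $R=\sup_\Omega x\cdot e$ and replace $\xi^\perp$ by the tangent space of $\partial\Omega$ at $\xi$. Section~\ref{proof} then shows that every $\lambda\in(0,R)$ is good, both for $e$ and for $-e$. Therefore each $u_i$ is symmetric about $\{x\cdot e=0\}$, with $\partial_eu_i<0$ in $\Omega\cap\{x\cdot e>0\}$.

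\end{document}
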